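\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{facts}[thm]{Facts}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mah}{Mah}
\DeclareMathOperator{\Nm}{Nm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
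\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title{Line bundles on hyperelliptic curves and ideal classes of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $C:y^2=f(x)$ be a hyperelliptic curve over $\Q$. A non-torsion line bundle of degree $0$ on $C$, suitably extended to a regular model, specialises into an ideal class of each imaginary quadratic field $\Q(\sqrt{f(n)})$. For $f$ monic of odd degree, Gillibert proved that the order of this class is unbounded, provided that the irreducible factors of $f$ have degree at most three or that the abc conjecture holds. We prove, unconditionally and for every $f$, that the order is $\gg\sqrt{\log|n|}$ for all but $O(N^\varepsilon)$ of the integers $|n|\leq N$ with $f(n)<0$. Moreover, the class is trivial for at most $\exp(c\sqrt{\log N})$ of these integers, and it can be trivial only if the discriminant of the field is at most $\exp(c(\log|n|)^{4/5})$ in absolute value. Similar results hold for rational values of $n$.
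\end{abstract}


\section{Introduction}

Let $C$ be a hyperelliptic curve of genus $g\geq 1$ over $\Q$, that is, the smooth projective curve attached to an equation
\begin{equation}
\label{eq:curve}
y^2=f(x),
\end{equation}
where $f\in\Z[x]$ has degree $2g+1$ or $2g+2$ and has no multiple root. Agboola and Pappas \cite{ap} asked whether a non-trivial line bundle on an arithmetic variety can always be detected by its pull-backs to rings of integers. We are concerned here with a finer question, in which the points used for pulling back are prescribed.

\begin{question}
\label{mainQ}
Consider a line bundle of degree $0$ and of infinite order on $C$. How large is the order of its specialisation in the class group of the imaginary quadratic field $\Q(\sqrt{f(n)})$, and how often can this specialisation be trivial?
\end{question}

For elliptic curves, Soleng \cite{soleng} showed that the order is unbounded when $n\to-\infty$. Griffin and Ono \cite{go} later used the same classes to obtain explicit lower bounds for class numbers. Gillibert \cite[Theorem~1.3]{gil} proved unboundedness in any genus, for $f$ monic of odd degree, under one of two assumptions: either the irreducible factors of $f$ have degree at most three, or the abc conjecture holds. His proof takes place in the order $\Z[\sqrt{f(n)}]$, and it relies on square-free values of polynomials in order to pass to the maximal order. The expected density of square-free values has been obtained for irreducible quartics in a recent preprint \cite{oai}, but as far as we know the problem remains open in arbitrary degree.

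Two other methods apply to special line bundles. Gillibert and Levin \cite{gl} treated torsion line bundles by Kummer theory. Dallaporta \cite{dal} proved by genus theory that, for $f$ monic of odd degree, a line bundle which is not a square has non-trivial specialisation in the quadratic order for a set of $n$ of density one. His theorem holds over any number field, after inverting finitely many primes. Since it does not apply to squares, it does not produce classes of large order.

In this paper we do two things:
\begin{enumerate}
\item[---] we bound the order from below for \emph{every} $n$, in terms of the discriminant of the field (Theorem~\ref{thm1}); this makes Gillibert's theorem unconditional;
\item[---] we show that the values of $n$ for which the order is small are extremely sparse (Theorem~\ref{thm2} and Corollary~\ref{cor1}).
\end{enumerate}
No assumption is made on the Weierstrass points of $C$, and $n$ is allowed to be a rational number. To our knowledge, both theorems are new even for elliptic curves.

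Let us recall how line bundles are specialised. Let $J$ be the Jacobian of $C$, let $\X$ be a regular projective flat model of $C$ over $\Z$, and let $\Pic^0(\X)$ be the group of line bundles on $\X$ whose degree is zero on every irreducible component of every fiber. The natural map $\Pic^0(\X)\to J(\Q)$ has finite kernel and finite cokernel. A point $P$ of $C$ over a number field $K$ extends to a morphism $\Spec(\OO_K)\to\X$, whence a homomorphism
$$
P^*:\Pic^0(\X)\longrightarrow \Cl(K).
$$
Neither the group $\Pic^0(\X)$ nor this homomorphism is changed by blowing up a closed point, so they are independent of $\X$. If $C(\Q)\neq\emptyset$, and if $\J^0$ is the identity component of the N\'eron model of $J$, there is an isomorphism $Q\mapsto\LL_Q$ from $\J^0(\Z)$ to $\Pic^0(\X)$, and by \cite[Lemma~2.6]{gil} one has
$$
P^*\LL_Q=\langle P,Q\rangle^{\cl},
$$
the class group pairing of Mazur and Tate \cite{mt}.

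We fix a N\'eron--Tate height $\hat h$ on $J$, attached to a symmetric ample divisor. For $\LL\in\Pic^0(\X)$, we write $\hat h(\LL)$ for the height of its image in $J(\Q)$, and we say that $\LL$ is \emph{non-torsion} if this image has infinite order. We put
$$
\Omega:=\{\xi\in\Q ~|~ f(\xi)<0\}.
$$
For $\xi\in\Omega$, we let $K_\xi:=\Q(\sqrt{f(\xi)})\subset\C$ and $P_\xi:=(\xi,\sqrt{f(\xi)})\in C(K_\xi)$, and we denote by $d_\xi$ the absolute value of the discriminant of $K_\xi$. We always write $\xi=u/v$ in lowest terms, with $v>0$, and we let $H(\xi):=\max(|u|,v)$.

\begin{thm}
\label{thm1}
There exists a constant $c>0$, depending only on $f$, such that for every non-torsion $\LL\in\Pic^0(\X)$ and every $\xi\in\Omega$, the order of $P_\xi^*\LL$ in $\Cl(K_\xi)$ is at least
$$
c\,\frac{(\log d_\xi)^{5/2}}{\hat h(\LL)^{1/2}\,(\log 2H(\xi))^2}.
$$
\end{thm}

Thus the order is $\gg\sqrt{\log H(\xi)}$ as soon as $d_\xi$ exceeds a fixed positive power of $H(\xi)$, however small. Such values are easy to find. Suppose that $f$ is monic of odd degree, and let $p$ be one of the infinitely many large primes modulo which $f$ has a root $n_0$. We may take $-2p<n_0\leq -p$. The root is simple, so for $n=n_0$ or $n=n_0-p$ the prime $p$ divides $f(n)$ exactly once, and then $d_n\geq p\geq |n|/3$. Therefore, the conclusion of \cite[Theorem~1.3]{gil} holds without either of its two assumptions.

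Our second result counts the trivial specialisations.

\begin{thm}
\label{thm2}
There exists a constant $c>0$, depending only on $f$, such that for every non-torsion $\LL\in\Pic^0(\X)$ and every real number $N\geq 3$, we have
\begin{align}
\#\{n\in\Omega\cap\Z ~|~ |n|\leq N,~P_n^*\LL=0\} &\leq \exp\left(c\,\hat h(\LL)^{1/2}(\log N)^{1/2}\right), \label{eq:countZ}\\
\#\{\xi\in\Omega ~|~ H(\xi)\leq N,~P_\xi^*\LL=0\} &\leq \exp\left(c\,\hat h(\LL)^{1/4}(\log N)^{3/4}\right). \label{eq:countQ}
\end{align}
\end{thm}

These bounds are uniform in $\LL$, so they can be applied to the whole Mordell--Weil group at once.

\begin{cor}
\label{cor1}
Let $\varepsilon>0$. There exist $\kappa>0$ and a subset $\Sigma\subseteq\Omega$, having $O_{f,\varepsilon}(N^\varepsilon)$ elements of height at most $N$, such that the following holds for all $\xi\in\Omega\setminus\Sigma$:
\begin{enumerate}
\item[1)] the kernel of $P_\xi^*$ contains no non-torsion $\LL$ with $\hat h(\LL)\leq\kappa\log H(\xi)$;
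\item[2)] for every non-torsion $\LL$, the order of $P_\xi^*\LL$ exceeds $\bigl(\kappa\log H(\xi)/\hat h(\LL)\bigr)^{1/2}$;
\item[3)] the image of $P_\xi^*$ has $\gg_{f,\varepsilon}(\log H(\xi))^{r/2}$ elements, where $r$ is the rank of $J(\Q)$.
\end{enumerate}
\end{cor}

The bound in 3) has the same shape as the one proved in \cite{go}, with explicit constants, for elliptic curves and for those integers $n$ such that $4f(n)$ is a fundamental discriminant.

\begin{rmq}
\label{rmq:intro}
\begin{enumerate}
\item[a)] One expects that the order of $P_n^*\LL$ tends to infinity along \emph{all} the integers $n\in\Omega$. We do not prove this unconditionally. By Theorem~\ref{thm1}, it holds provided that $\log d_n/(\log|n|)^{4/5}\to\infty$. This is a very weak consequence of the abc conjecture. Indeed, under that conjecture the radical of $f(n)$ is $\gg|n|^{\deg f-1-\varepsilon}$ (see \cite{gran}), and the square of this radical is at most $d_n|f(n)|$, so that $d_n\gg|n|^{\deg f-2-2\varepsilon}$. Thus the abc conjecture implies that the order is $\gg\sqrt{\log|n|}$ without exception.
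\item[b)] For torsion line bundles, trivial specialisations need not be so sparse. If $f=x^{2g+1}+x$, the ideal $(x,y)$ of $\Z[x,y]/(y^2-f)$ has square $(x)$, and it defines an element of order $2$ in $\Pic^0(\X)$ (see \cite[Corollary~2.7]{gil}). For $n=-m^2$, it specialises to the ideal $(m^2,m\sqrt{-m^{4g}-1})=(m)$ of the maximal order.
\item[c)] We use in an essential way that $K_\xi$ is imaginary, and we obtain nothing for real quadratic fields.
\end{enumerate}
\end{rmq}

The application to abelian varieties given in \cite[Corollary~1.5]{gil} also becomes unconditional.

\begin{cor}
\label{cor2}
Let $V$ be an abelian variety over $\Q$ which is a quotient of a product of Jacobians of hyperelliptic curves, each with a rational Weierstrass point. Let $\V^{t,0}$ be the identity component of the N\'eron model of the dual of $V$, and let $Q\in\V^{t,0}(\Z)$ have infinite order. Then the classes $\langle P,Q\rangle^{\cl}\in\Cl(K)$, for $K$ imaginary quadratic and $P\in V(K)$, have unbounded order.
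\end{cor}

Let us describe the method. The arguments of Soleng and Gillibert compare the norm of a single ideal with the discriminant. We use instead many powers of $\LL$ simultaneously. If $P_\xi^*\LL$ is trivial, a generator $\alpha$ of the corresponding ideal gives a number $t=\bar\alpha/\alpha$ of absolute value $1$, which is congruent to $1$ modulo most ramified primes. We evaluate at $t$ polynomials of large degree, whose coefficients are sections of line bundles of \emph{bounded} degree on $C$. The size of these values involves only a bounded power of $H(\xi)$. They must therefore vanish if they are divisible by a large power of the ramified primes (for Theorem~\ref{thm1}), or if they are very small (for Theorem~\ref{thm2}). Finally, since $\LL$ is non-torsion, such polynomials have no factor of large multiplicity, and this allows us to eliminate $t$.

The tools come from Diophantine approximation. The pair $(P_\xi,t)$ is essentially a point of relative height zero on a multiplicative extension of $J$, a notion studied by Bertrand \cite{ber}. Bounding a discriminant by a height through congruences between conjugates is classical (see \cite{sil}). Counting points with one auxiliary polynomial for each small box is the method of Bombieri and Pila \cite{bp}; like Wilkie \cite{wil}, we use the box principle in place of determinants. The idea that a large supply of functions of small height leads to subpolynomial counts appears, in another setting, in the work of Ellenberg, Lawrence and Venkatesh \cite{elv}.

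The paper is organised as follows. In Section~\ref{sec:2} we represent $\LL$ by divisors of controlled height, and we attach the number $t$ to a trivial specialisation. In Section~\ref{sec:3} we construct the auxiliary polynomials and study their multiple roots. The theorems and their corollaries are proved in Section~\ref{sec:4}.


\section{Specialisation map and hyperelliptic involution}
\label{sec:2}

From now on, $\LL\in\Pic^0(\X)$ is non-torsion, $L$ is its generic fiber, and
$$
q:=1+\hat h(\LL).
$$
The positive constants $c_0,c_1,\dots$, and those implied by the symbols $O$ and $\ll$, depend only on $f$ unless otherwise indicated. In particular they never depend on $\LL$. By Northcott's theorem, we have $q\ll\hat h(\LL)$.

The norm $\|\cdot\|$ of a polynomial is the sum of the absolute values of its coefficients. For a vector $a$, we let $|a|:=\max|a_j|$. We shall use the following standard facts; for (ii) and (iii), see \cite[\S2.9 and \S1.6]{bg}.

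\begin{facts}
\label{facts}
\begin{enumerate}
\item[(i)] (Cramer's rule) Consider a homogeneous linear system in $n$ unknowns, whose coefficients are integers of absolute value at most $B$, where $B\geq 1$. Its space of solutions has a basis of integer vectors $a$ with $|a|\leq n!\,B^n$.
\item[(ii)] (Siegel's lemma) If this system has at most $n/2$ equations, it has a non-zero integer solution with $|a|\leq nB$.
\item[(iii)] The Mahler measure is multiplicative. If $\Psi\neq 0$ is a polynomial with integer coefficients whose partial degrees have sum $e$, then $1\leq\Mah(\Psi)\leq\|\Psi\|\leq 2^e\Mah(\Psi)$.
\end{enumerate}
\end{facts}


\subsection{Equations for a divisor class}

Let $F(X,Z):=Z^{2g+2}f(X/Z)$, and consider the graded domain
$$
R:=\Z[X,Z,Y]/(Y^2-F),\qquad \deg X=\deg Z=1,\quad \deg Y=g+1.
$$
Let $\OO(1)$ be the pull-back of the tautological bundle by the map $x:C\to\PP^1$. It has degree $2$, and $H^0(C,\OO(m))=R_m\otimes\Q$ for all $m\geq 0$, with $x=X/Z$ and $y=Y/Z^{g+1}$. An element $w\in R$ is uniquely of the form $U_0+YU_1$ with $U_i\in\Z[X,Z]$, and we put $\|w\|:=\|U_0\|+\|U_1\|$. Then $\|ww'\|\leq\|F\|\,\|w\|\,\|w'\|$. We denote by $\iota$ the hyperelliptic involution $Y\mapsto -Y$.

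For $\xi=u/v\in\Omega$ and $w\in R_m$, we let
$$
w(P_\xi):=w\bigl(u,v,v^{g+1}\sqrt{f(\xi)}\bigr)\in\OO_{K_\xi}.
$$
Clearly,
\begin{equation}
\label{eq:upper}
|w(P_\xi)|\leq\|F\|^{1/2}\,\|w\|\,H(\xi)^m.
\end{equation}

The next lemma plays the role of the Mumford representation used in \cite{gil}. We pass to $L^{2}$ because $C$ may have no rational point.

\begin{lem}
\label{lem:rep}
There exist effective divisors $D_1,D_2$ on $C$, binary forms $A_1,A_2\in\Z[X,Z]$ of degree $2g$ and content $1$, and a non-zero element $\gamma\in R_{2g}$, such that:
\begin{enumerate}
\item[(1)] $\OO(D_1)\simeq\OO(D_2)\simeq L^2\otimes\OO(g)$;
\item[(2)] $\divisor(A_i)=D_i+\iota D_i$ for $i=1,2$, and $\divisor(\gamma)=D_1+\iota D_2$;
\item[(3)] no two of the forms $A_1$, $A_2$, $F$ have a common zero on $\PP^1$;
\item[(4)] $\log\|A_1\|$, $\log\|A_2\|$ and $\log\|\gamma\|$ are $O(q)$.
\end{enumerate}
\end{lem}

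\begin{proof}
Let $k$ be any field of characteristic zero, and let $Q\in J(k)$. We first construct data over $k$ satisfying (1)--(3), with $2Q$ in place of $L^2$. The curve $C$ has a point over an extension of $k$ of degree at most $2$, and $Q$ is the class of a line bundle over that extension. Taking its norm or its square, we see that $2Q$ is the class of a line bundle on $C_k$. The tensor product of this bundle with $\OO(g)$ has degree $2g$, hence has no base point. As $k$ is infinite, its linear system contains a divisor $D_1$ which avoids the zeros of $F$, and a divisor $D_2$ which avoids both these zeros and $D_1+\iota D_1$. Let $A_i$ be an equation of the divisor $x_*D_i$ on $\PP^1_k$, so that $\divisor(A_i)=D_i+\iota D_i$ on $C_k$. The divisor $D_1+\iota D_2$ is linearly equivalent to $\divisor(A_2)$, so it is the divisor of some $\gamma\in R_{2g}\otimes k$.

Now let $W$ be an integral closed subscheme of $J$, and apply this construction to the generic point of $W$. The data, together with properties (1)--(3), spread out over a dense open subset of $W$. After shrinking this subset, each coefficient of $A_1$, $A_2$ and $\gamma$ is given on it by one quotient of homogeneous polynomials in the coordinates of a fixed projective embedding of $J$. By Noetherian induction, $J$ is covered by finitely many locally closed subsets of this kind. Consequently, for every $Q\in J(\Q)$ we obtain data over $\Q$ which satisfy (1)--(3), and whose coefficients have logarithmic height $O(1+\hat h(Q))$. It remains to rescale $A_1$, $A_2$ and $\gamma$ so that their coefficients are coprime integers.
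\end{proof}

\begin{lem}
\label{lem:res}
For all $\xi=u/v\in\Omega$, we have $\max_i|A_i(u,v)|\geq e^{-c_1q}H(\xi)^{2g}$.
\end{lem}

\begin{proof}
The resultant $\rho$ of $A_1$ and $A_2$ is a non-zero integer. Both $\rho X^{4g-1}$ and $\rho Z^{4g-1}$ can be written as $U_1A_1+U_2A_2$, where the $U_i$ are forms of degree $2g-1$ whose coefficients are, up to sign, minors of the Sylvester matrix. These are at most $e^{O(q)}$ in absolute value, and it suffices to evaluate at $(u,v)$.
\end{proof}

The conclusions of Lemma~\ref{lem:rep} are preserved when one exchanges the indices $1$ and $2$ and replaces $\gamma$ by $\iota\gamma$. Therefore, in order to study the trivial specialisations of $\LL$, it suffices to consider those $\xi$ for which the inequality of Lemma~\ref{lem:res} is satisfied by $A_1$. We put $D:=D_1$ and $A:=A_1$.

\begin{dfn}
We say that $\xi=u/v\in\Omega$ is \emph{exceptional} if
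$$
P_\xi^*\LL=0\qquad\text{and}\qquad |A(u,v)|\geq e^{-c_1q}H(\xi)^{2g}.
$$
\end{dfn}


\subsection{Trivial specialisations}

Given integers $M\geq 1$ and $0\leq j\leq M$, we let
$$
\Lambda_{M,j}:=\{w\in R_{g(M+1)} ~|~ w=0 \text{ or } \divisor(w)\geq jD+(M-j)\iota D \text{ on } C\}.
$$
Complex conjugation is denoted by a bar, and the norm of an ideal by $\Nm$.

\begin{lem}
\label{lem:ideal}
There exists an even integer $b>0$, depending only on $f$ and divisible by the content of $F$, with the following property. For every exceptional $\xi=u/v$, there are an ideal $\ga\subseteq\OO_{K_\xi}$ and an element $t_\xi\in K_\xi$ such that:
\begin{enumerate}
\item[1)] $\ga\bar\ga$ divides $A(u,v)$, and $\Nm\ga\geq|A(u,v)|/b$;
\item[2)] $|t_\xi|=1$, and $t_\xi\equiv 1\pmod{\gp}$ for every ramified prime $\gp$ which does not divide $bA(u,v)$;
\item[3)] $b^Mw(P_\xi)\,t_\xi^j\in\bar\ga^M$ for all $M$, all $j$ and all $w\in\Lambda_{M,j}$.
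\end{enumerate}
\end{lem}

\begin{proof}
We take for $\X$ the minimal desingularisation of the normalisation of $\PP^1_\Z$ in $\Q(C)$ (see \cite[\S8.3 and \S9.3]{liu}). Then $\iota$ acts on $\X$, the map $x$ extends to a morphism $\X\to\PP^1_\Z$, and the elements of $R_m$ are global sections of $\OO(m)$ on $\X$.

Let us call a vertical divisor \emph{normalised} if it is effective and is not $\geq\divisor(p)$ for any prime $p$. Such a divisor is supported on the finitely many fibers which are not integral, and every vertical divisor is congruent modulo $\divisor(\Q^\times)$ to a unique normalised one. The kernel of the intersection matrix of a fiber consists of the rational multiples of that fiber \cite[Theorem~9.1.23]{liu}. Hence only finitely many normalised divisors have degree between $-4g$ and $4g$ on every vertical component. We choose $b$, divisible by $2$ and by the content of $F$, such that all of them are $\leq\divisor(b)$.

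Let $\DD$ be the horizontal divisor on $\X$ which extends $D$. We can write
$$
\LL^2\otimes\OO(g)\simeq\OO(\DD+\EE),\qquad \divisor_\X(A)=\DD+\iota\DD+\EE',
$$
where $\EE$ is normalised, and $\EE'$ is vertical and effective. In fact $\EE'$ is normalised too, because $A$ has content $1$ and each fiber of $\X$ maps onto the corresponding fiber of $\PP^1_\Z$. Each of $\DD$, $\iota\DD$ and $\OO(g)$ has non-negative degree on every vertical component, and degree $2g$ on every fiber. Since $\LL\in\Pic^0(\X)$, the degrees of $\EE$ and $\EE'$ on the vertical components lie between $-4g$ and $4g$. Thus $\EE$ and $\EE'$ are $\leq\divisor(b)$.

Put $K:=K_\xi$ and $P:=P_\xi$. As $u$ and $v$ are coprime, $P^*\OO(1)$ has a trivialisation which sends $X$ to $u$ and $Z$ to $v$, and then any $w\in R_m$ pulls back to $w(P)$. As $A(u,v)\neq 0$, the divisors $\DD$, $\EE$ and $\EE'$ pull back to effective divisors on $\Spec(\OO_K)$. Let $\ga$, $\mathfrak{e}$ and $\mathfrak{e}'$ be their ideals; the last two divide $b$. Since $\iota P=\bar P$, the ideal of $P^*(\iota\DD)$ is $\bar\ga$. Therefore
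$$
A(u,v)\OO_K=\ga\bar\ga\mathfrak{e}',
$$
and 1) follows by taking norms.

The class $P^*\LL$ is trivial, so $\ga\mathfrak{e}=\alpha\OO_K$ for some $\alpha\in\OO_K$. We let $t_\xi:=\bar\alpha/\alpha$, which has absolute value $1$. If $\gp$ is as in 2), then $\alpha$ is a unit at $\gp$, and conjugation acts trivially on $\OO_K/\gp$. This proves 2).

Finally, an element $w\in\Lambda_{M,j}$ is a global section on the regular scheme $\X$ which vanishes along $j\DD+(M-j)\iota\DD$. Hence $w(P)\in\ga^j\bar\ga^{M-j}$. On the other hand $bt_\xi\ga=b\mathfrak{e}^{-1}\bar{\mathfrak{e}}\,\bar\ga\subseteq\bar\ga$, whence 3).
\end{proof}

We fix one such $t_\xi$ for each exceptional $\xi$.


\section{Auxiliary polynomials}
\label{sec:3}

In this section, $M\geq 1$ is an integer and $m:=g(M+1)$. Implied constants do not depend on $M$.


\subsection{Construction and lower bound}

\begin{lem}
\label{lem:sections}
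For each $j$ with $0\leq j\leq M$, there exists a non-zero $w_j\in\Lambda_{M,j}$ such that $\log\|w_j\|\ll M^2q$.
\end{lem}

\begin{proof}
The line bundle $\OO(m)(-jD-(M-j)\iota D)$ has degree $2m-2gM=2g$, so $\Lambda_{M,j}\neq 0$ by Riemann--Roch. According to Lemma~\ref{lem:rep}, the divisor of the function $\gamma^{M-j}(\iota\gamma)^j/A^M$ is
$$
\bigl(jD_2+(M-j)\iota D_2\bigr)-\bigl(jD+(M-j)\iota D\bigr),
$$
and the two terms have disjoint supports. It follows that $w\in R_m$ belongs to $\Lambda_{M,j}$ if and only if
$$
w\,\gamma^{M-j}(\iota\gamma)^j=w'A^M
$$
for some $w'\in R_m\otimes\Q$. This is a homogeneous linear system in the $O(M)$ coefficients of $w$ and $w'$, with integer coefficients of absolute value at most $e^{O(Mq)}$. It has a non-zero solution, so by Fact~\ref{facts}~(i) it has a non-zero integer solution of size at most $e^{O(M^2q)}$. In this solution $w\neq 0$, because $R$ is a domain.
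\end{proof}

We fix such elements $w_0,\dots,w_M$. For $a=(a_0,\dots,a_M)\in\Z^{M+1}$ and $k\geq 0$, we define
$$
\Phi_a:=\sum_{j=0}^M a_jw_jT^j,\qquad
\Phi_{a,k}:=\frac{T^k}{k!}\frac{\partial^k\Phi_a}{\partial T^k}=\sum_{j=0}^M\binom{j}{k}a_jw_jT^j.
$$

\begin{lem}
\label{lem:liouville}
Let $\xi=u/v$ be exceptional, and assume that $\sigma:=\Phi_{a,k}(P_\xi,t_\xi)$ is not zero. Let $\mathfrak{c}\subseteq\OO_{K_\xi}$ be an ideal coprime to $bA(u,v)$ which contains $b^M\sigma$ (for instance the unit ideal). Then
$$
|\sigma|\geq e^{-O(Mq)}\,H(\xi)^{gM}\,(\Nm\mathfrak{c})^{1/2}.
$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ideal}, the number $b^M\sigma$ belongs to $\bar\ga^M$, which is coprime to $\mathfrak{c}$. The field $K_\xi$ being imaginary, the norm of $\sigma$ is $|\sigma|^2$. Hence
$$
b^{2M}|\sigma|^2\geq(\Nm\ga)^M\Nm\mathfrak{c}\geq\bigl(b^{-1}e^{-c_1q}H(\xi)^{2g}\bigr)^M\Nm\mathfrak{c},
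$$
which gives the result.
\end{proof}

The exponent of $H(\xi)$ in this lower bound is $gM$, while in the upper bound given by \eqref{eq:upper} it is $gM+g$. The fact that the difference does not depend on $M$ is the basis of both proofs in Section~\ref{sec:4}.


\subsection{Multiple roots}

The following lemma is where the infinite order of $L$ plays its essential role.

\begin{lem}
\label{lem:mult}
Let $a\neq 0$, and let $\varphi:=\Phi_a/Z^m\in\C(C)[T]$. Then every non-zero root of $\varphi$ in an algebraic closure of $\C(C)$ has multiplicity at most $2g$.
\end{lem}

\begin{proof}
Let $E:=D-\iota D$. As $\iota$ acts by $-1$ on $J$, we have $\OO(E)\simeq L^4$. So $E$ has degree zero, and no non-zero multiple of $E$ is principal. For $P\in C(\C)$ and for a non-zero polynomial $\psi=\sum\psi_jT^j\in\C(C)[T]$, we put
$$
v_P(\psi):=\min_j\bigl(\ord_P(\psi_j)-j\ord_P(E)\bigr),\qquad \nu(\psi):=-\sum_{P}v_P(\psi).
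$$
The sum is finite. By Gauss's lemma each $v_P$ is a valuation, so the integer $\nu(\psi)$ satisfies $\nu(\psi\psi')=\nu(\psi)+\nu(\psi')$.

For every $j$ such that $\psi_j\neq 0$, we have
$$
\sum_P v_P(\psi)\cdot P\leq\divisor(\psi_j)-jE,
$$
and the right-hand side has degree zero. Hence $\nu(\psi)\geq 0$. If $\nu(\psi)=0$, all these inequalities are equalities. If there were two such indices $j\neq j'$, then $(j-j')E$ would be principal. Thus $\nu(\psi)\geq 1$ unless $\psi$ is a monomial in $T$.

Now let $G:=m\divisor(Z)-M\iota D$, which has degree $2g$. By definition of $\Lambda_{M,j}$, we have $\divisor(w_j/Z^m)-jE\geq -G$ for all $j$. Therefore $\nu(\varphi)\leq 2g$. It follows that $\varphi$ has at most $2g$ monic irreducible factors other than $T$, counted with multiplicity. These factors are separable, whence the result.
\end{proof}

We can now eliminate the variable $T$.

\begin{lem}
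\label{lem:elim}
Let $a\neq 0$. There exists a non-zero polynomial $\Delta_a\in\Z[x]$ with
$$
\deg\Delta_a\ll M^2\qquad\text{and}\qquad\log\|\Delta_a\|\ll M(M^2q+\log|a|),
$$
which has the following property. Let $\xi\in\Omega$, let $t\in\C^\times$, and let $1\leq s\leq M$ be an integer such that $\Phi_{a,k}(P_\xi,t)=0$ for $0\leq k<s$. Then $\Delta_a$ vanishes at $\xi$ to order at least $\frac{s}{4g}-1$.
\end{lem}

\begin{proof}
Let $\varphi$ be as in Lemma~\ref{lem:mult}, and let $\Psi:=\varphi\cdot\iota\varphi\in\Z[x,T]$, where $\iota$ acts on the coefficients. The partial degrees of $\Psi$ are $O(M)$, and $\log\|\Psi\|\ll M^2q+\log|a|$. We factor it in $\Z[x,T]$ as
$$
\Psi=\Psi_0(x)\,T^{e_0}\prod_{i\geq 1}\Psi_i^{e_i},
$$
where the $\Psi_i$, for $i\geq 1$, are irreducible, pairwise non-associated, of positive degree in $T$, and different from $\pm T$. The conclusion of Lemma~\ref{lem:mult} holds for $\varphi$, hence also for $\iota\varphi$, so that $e_i\leq 4g$ for $i\geq 1$. We put
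$$
\Theta:=\prod_{i\geq 1}\Psi_i,\qquad \Delta_a:=\Psi_0^M\cdot\Res_T(\Theta,\partial\Theta/\partial T),
$$
with the convention that the resultant is $1$ if $\Theta=1$. As $\Theta$ is separable over $\Q(x)$, we have $\Delta_a\neq 0$. By Fact~\ref{facts}~(iii), $\log\|\Psi_0\|$ and $\log\|\Theta\|$ are at most $\log\|\Psi\|+O(M)$. The resultant is a determinant of size $O(M)$, and the bounds on the degree and on the norm of $\Delta_a$ follow.

Let $\xi$, $t$ and $s$ be as in the statement. If $\Psi_0(\xi)=0$, then $\Delta_a$ vanishes at $\xi$ to order at least $M\geq s$. Assume that $\Psi_0(\xi)\neq 0$. No $\Psi_i$ is divisible by $x-\xi$, so $\Psi(\xi,T)$ is a non-zero polynomial, and it vanishes at $t\neq 0$ to order at least $s$. Hence the order $\mu$ of $\Theta(\xi,T)$ at $t$ satisfies $s/4g\leq\mu\leq\theta$, where $\theta:=\deg_T\Theta$.

Up to sign, the resultant is the determinant of the linear map
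$$
(U_1,U_2)\longmapsto U_1\Theta+U_2\,\partial\Theta/\partial T\qquad(\deg_T U_1<\theta-1,\ \deg_T U_2<\theta),
$$
with values in the polynomials of degree $<2\theta-1$ in $T$. At $x=\xi$, its image consists of multiples of $(T-t)^{\mu-1}$, so its corank is at least $\mu-1$. The determinant of a matrix over $\C[x]$ vanishes at a point to order at least the corank at that point. This concludes the proof.
\end{proof}


\section{Proofs of the main results}
\label{sec:4}


\subsection{Proof of Theorem~\ref{thm1}}

We choose the auxiliary polynomial so that its values are highly divisible by the ramified primes.

\begin{lem}
\label{lem:key}
If $\xi$ is exceptional, then $(\log d_\xi)^5\ll q\,(\log 2H(\xi))^4$.
\end{lem}

\begin{proof}
Write $\xi=u/v$, $P:=P_\xi$, $t:=t_\xi$, $h:=\log 2H(\xi)$ and $\delta:=\log d_\xi$. Since $d_\xi$ divides $4F(u,v)$, we have $\delta\ll h$.

Let $\Pi$ be the product of the primes which divide $d_\xi$ but not $bA(u,v)$. An odd prime which divides both $d_\xi$ and $A(u,v)$ divides the resultant of the forms $A$ and $F$. By Lemma~\ref{lem:rep}, this resultant is a non-zero integer of size at most $e^{O(q)}$. As $d_\xi$ is at most four times its radical, we get $\log\Pi\geq\delta-O(q)$. If $\log\Pi<\delta/2$, then $\delta\ll q$, and the lemma follows from $\delta\ll h$. So we assume that $\log\Pi\geq\delta/2$, and we put
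$$
s:=8g+\lceil 8gh/\delta\rceil,\qquad M:=16(g+1)s^2,\qquad m:=g(M+1).
$$
We have $s\ll h/\delta$. Therefore, it suffices to prove that
\begin{equation}
\label{eq:goal}
h\ll s^5q.
\end{equation}

Let us expand
$$
\Phi_a=\sum_{i=0}^M\beta_i(T-1)^i,\qquad\text{where}\quad\beta_i=\sum_j\binom{j}{i}a_jw_j\in R_m.
$$
We want $\beta_0,\dots,\beta_{2s-1}$ to be divisible by $F^s$ in $R\otimes\Q$. The rank of $R_e$ is $2e+1-g$ for $e\geq g$, so the multiples of $F^s$ form a subspace of codimension $4(g+1)s$ in $R_m\otimes\Q$. This subspace is spanned by integer vectors of size at most $e^{O(s)}$. By Fact~\ref{facts}~(i), it is defined by $4(g+1)s$ linear forms with integer coefficients of size at most $e^{O(M^2)}$. Thus our conditions amount to $8(g+1)s^2=M/2$ linear equations in $a_0,\dots,a_M$, with integer coefficients of size at most $e^{O(M^2q)}$. By Siegel's lemma, they have an integer solution $a\neq 0$ such that
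$$
\log|a|\ll M^2q.
$$
Since the content of $F$ divides $b$, Gauss's lemma shows that $\beta_i\in F^sR[1/b]$ for $i<2s$.

For $0\leq k<s$, we consider
$$
\sigma_k:=\Phi_{a,k}(P,t)=t^k\sum_{i\geq k}\binom{i}{k}\beta_i(P)(t-1)^{i-k}.
$$
Let $p$ be a prime factor of $\Pi$, and write $p\OO_{K_\xi}=\gp^2$. As $p$ is odd, it divides $F(u,v)$, so the terms with $i<2s$ have $\gp$-adic valuation at least $2s$. As $t\equiv 1\pmod{\gp}$, the terms with $i\geq 2s$ have valuation at least $2s-k>s$. Hence the algebraic integer $b^M\sigma_k$ belongs to the ideal $\mathfrak{c}:=\prod_{\gp\mid\Pi}\gp^s$, whose norm is $\Pi^s$.

Suppose first that some $\sigma_k$ is not zero. Using Lemma~\ref{lem:liouville} on the left, and \eqref{eq:upper} together with $|t|=1$ on the right, we obtain
$$
e^{-O(Mq)}H(\xi)^{gM}\,\Pi^{s/2}\leq|\sigma_k|\leq e^{O(M^2q)}H(\xi)^{gM+g}.
$$
It follows that
$$
2gh\leq\frac{s\delta}{4}\leq\frac{s}{2}\log\Pi\leq gh+O(M^2q).
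$$
Thus $h\ll s^4q$, which implies \eqref{eq:goal}.

Suppose now that $\sigma_k=0$ for all $k<s$. By Lemma~\ref{lem:elim}, $\Delta_a$ vanishes at $\xi$ to some order $\mu\geq s/4g-1\geq s/8g$. Then $(vx-u)^\mu$ divides $\Delta_a$ in $\Z[x]$. The Mahler measure of $vx-u$ is $H(\xi)$, so Fact~\ref{facts}~(iii) yields
$$
\frac{s}{8g}\log H(\xi)\leq\log\|\Delta_a\|\ll M^3q\ll s^6q.
$$
This proves \eqref{eq:goal} in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $e$ be the order of $P_\xi^*\LL$. The line bundle $\LL^e$ is non-torsion, and its specialisation at $P_\xi$ is trivial. By Lemma~\ref{lem:res}, after possibly exchanging the two indices, $\xi$ is exceptional for $\LL^e$. Since $1+\hat h(\LL^e)\ll e^2\hat h(\LL)$, Lemma~\ref{lem:key} gives
$$
(\log d_\xi)^5\ll e^2\,\hat h(\LL)\,(\log 2H(\xi))^4,
$$
which is the required inequality.
\end{proof}


\subsection{Proof of Theorem~\ref{thm2}}

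This time we choose the auxiliary polynomial so that its values are small at the archimedean place.

By a \emph{chart} we mean a holomorphic map $\pi$, from a neighbourhood of the disc $|z|\leq 2$ to the cone
$$
\{(X,Z,Y)\in\C^3 ~|~ Y^2=F(X,Z),\ (X,Z)\neq(0,0)\},
$$
which induces an open embedding into $C(\C)$. We fix finitely many charts such that the images of the discs $|z|<1$ cover $C(\C)$, and such that each point at infinity is the image of $z=0$ in one of them. We say that $\xi$ \emph{belongs} to the chart $\pi$ if $P_\xi$ is the image of a point $z_\xi$ with $|z_\xi|\leq 1$. In this case, there exists $\lambda\in\C^\times$ with $|\lambda|\ll H(\xi)$ such that
\begin{equation}
\label{eq:lambda}
w(P_\xi)=\lambda^m\,w(\pi(z_\xi))\qquad\text{for all } m \text{ and all } w\in R_m.
\end{equation}

Let $N\geq 3$ be such that $q\leq\log N$. We take
$$
M:=\left\lfloor\sqrt{(\log N)/q}\right\rfloor,
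$$
so that $1\leq M\leq M^2q\leq\log N$.

\begin{lem}
\label{lem:box}
There exists a constant $c_0\geq 1$ with the following property. Let $\pi$ be one of our charts, let $|z_0|\leq 1$ and $|t_0|=1$, and let $s_1,s_2$ be positive integers such that $4(4g+1)s_1s_2\leq M$. Then there are $O(M^2)$ exceptional $\xi$ which belong to $\pi$ and satisfy
$$
H(\xi)\leq N,\qquad |z_\xi-z_0|\leq N^{-c_0/s_1},\qquad |t_\xi-t_0|\leq N^{-c_0/s_2}.
$$
\end{lem}

\begin{proof}
For $a\in\Z^{M+1}$ and $0\leq k\leq 4g$, consider the holomorphic function
$$
\phi_{a,k}(z,T):=\Phi_{a,k}(\pi(z),T).
$$
Let $\xi$ be exceptional, of height at most $N$, and belonging to $\pi$. By Lemma~\ref{lem:liouville} and \eqref{eq:lambda}, a non-zero value $\phi_{a,k}(z_\xi,t_\xi)$ is at least $e^{-O(Mq)}H(\xi)^{-g}$ in absolute value. Hence, whatever $a$ is,
\begin{equation}
\label{eq:gap}
\phi_{a,k}(z_\xi,t_\xi)=0\qquad\text{or}\qquad|\phi_{a,k}(z_\xi,t_\xi)|\geq N^{-c_2}.
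\end{equation}

On the other hand, Lemma~\ref{lem:sections} shows that $|\phi_{a,k}(z,T)|\leq|a|\,e^{O(M^2q)}\leq|a|N^{c_3}$ when $|z|\leq 2$ and $|T|\leq 2$. Let us write
$$
\phi_{a,k}(z,T)=\sum_{i,j\geq 0}\ell_{k,i,j}(a)\,(z-z_0)^i(T-t_0)^j.
$$
The $\ell_{k,i,j}$ are linear forms in $a$, and $|\ell_{k,i,j}(a)|\leq|a|N^{c_3}$ by Cauchy's inequalities.

The real and imaginary parts of the $\ell_{k,i,j}$ with $k\leq 4g$, $i<s_1$ and $j<s_2$ define a linear map to $\mathbb{R}^{n}$, where $n=2(4g+1)s_1s_2\leq M/2$. Let $B:=\lceil N^{c_2+c_3+3}\rceil$. This map sends the set $\{0,\dots,B\}^{M+1}$, which has more than $B^{2n}$ elements, into a cube of side $2BN^{c_3}$. We cut this cube into $B^{2n}$ cubes of side $2N^{c_3}/B$. Two elements have their images in the same small cube, and their difference is a vector $a\neq 0$ such that
$$
|a|\leq B,\qquad |\ell_{k,i,j}(a)|\leq 3N^{c_3}/B\quad\text{for } k\leq 4g,\ i<s_1,\ j<s_2.
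$$

We put $c_0:=2c_2+2c_3+7$. Since $s_1$ and $s_2$ are at most $\log N$, both radii $N^{-c_0/s_1}$ and $N^{-c_0/s_2}$ are less than $1/2$. Let $\xi$ be as in the statement. Summing separately the terms of the Taylor series with $i<s_1$ and $j<s_2$, and the other terms, we find
$$
|\phi_{a,k}(z_\xi,t_\xi)|\leq\frac{12N^{c_3}}{B}+8BN^{c_3-c_0}\leq\left(\frac{12}{N^3}+\frac{16}{N^4}\right)N^{-c_2}<N^{-c_2}.
$$
By \eqref{eq:gap}, this forces $\Phi_{a,k}(P_\xi,t_\xi)=0$ for $0\leq k\leq 4g$. Applying Lemma~\ref{lem:elim} with $s=4g+1$, we conclude that $\xi$ is a root of $\Delta_a$. This polynomial does not depend on $\xi$, and has degree $O(M^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Lemma~\ref{lem:res} and the bound $q\ll\hat h(\LL)$, it suffices to count exceptional values, and to prove the estimates with $q$ in place of $\hat h(\LL)$. Let $\eta\in(0,1)$ be a constant depending only on $f$, small enough for the choices made below. If $q>\eta\log N$, both estimates follow from the trivial bound $O(N^2)$. So we assume that $q\leq\eta\log N$. Then $M$ and $N$ are larger than any constant fixed before $\eta$, and $M\gg\sqrt{(\log N)/q}$.

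In order to prove \eqref{eq:countQ}, we take
$$
s_1=s_2=\left\lfloor\sqrt{M/(16g+4)}\right\rfloor\gg\bigl((\log N)/q\bigr)^{1/4}.
$$
The product of the closed unit disc and of the unit circle is covered by $O(N^{3c_0/s_1})$ boxes as in Lemma~\ref{lem:box}. Summing over the boxes and the charts, the number of exceptional $\xi$ of height at most $N$ is
$$
\ll M^2N^{3c_0/s_1}\leq\exp\left(O\bigl(q^{1/4}(\log N)^{3/4}\bigr)\right).
$$

In order to prove \eqref{eq:countZ}, we first count the exceptional integers $n$ with $\sqrt N<|n|\leq N$. The function $1/x$ vanishes to order at most $2$ at each point at infinity. As $N$ is large, $n$ belongs to a chart centered at such a point, with $|z_n|\ll|n|^{-1/2}$, and so $|z_n|\leq N^{-1/5}$. We take
$$
z_0=0,\qquad s_1=\lceil 5c_0\rceil,\qquad s_2=\left\lfloor\frac{M}{(16g+4)s_1}\right\rfloor\gg M.
$$
The condition on $z_n$ in Lemma~\ref{lem:box} is then automatically satisfied, and we only have to cover the unit circle, which requires $O(N^{c_0/s_2})$ discs. Hence the number of exceptional integers with $\sqrt N<|n|\leq N$ is
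$$
\ll M^2N^{c_0/s_2}\leq\exp\left(O\bigl(\sqrt{q\log N}\bigr)\right).
$$
As observed above, the last bound also holds when $q>\eta\log N$, so it holds for every $N\geq 3$. We apply it to those terms of the sequence $N,N^{1/2},N^{1/4},\dots$ which are at least $3$. There are $O(1+\log\log N)$ of them, and they account for all the integers with $3\leq|n|\leq N$. This proves \eqref{eq:countZ}.
\end{proof}


\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Let $c$ be the constant of Theorem~\ref{thm2}, and choose $\kappa\in(0,1]$ such that $c\kappa^{1/4}\leq\varepsilon/2$. Let $\Sigma$ be the set of $\xi\in\Omega$ for which 1) fails. By the Mordell--Weil theorem, $\Pic^0(\X)$ is finitely generated of rank $r$, and $\hat h$ induces a positive definite quadratic form on $\Pic^0(\X)\otimes\mathbb{R}$. So, for $N\geq 3$, there are $O((\log N)^{r/2})$ elements $\LL$ with $\hat h(\LL)\leq\kappa\log N$. Summing \eqref{eq:countQ} over the non-torsion ones, we see that $\Sigma$ has
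$$
\ll(\log N)^{r/2}N^{\varepsilon/2}\ll_\varepsilon N^\varepsilon
$$
elements of height at most $N$.

Let $\xi\notin\Sigma$. If $\LL$ is non-torsion and $P_\xi^*\LL$ has order $e$, then 1) gives $e^2\hat h(\LL)>\kappa\log H(\xi)$, which is 2). Finally, fix a free subgroup of rank $r$ in $\Pic^0(\X)$. It has $\gg_\varepsilon(\log H(\xi))^{r/2}$ elements of height at most $\frac{\kappa}{4}\log H(\xi)$. The difference of two distinct such elements is non-torsion, of height at most $\kappa\log H(\xi)$. By 1), these elements have distinct images under $P_\xi^*$, whence 3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
We argue as in \cite{gil}. Let $\psi:J_1\times\dots\times J_k\to V$ be a surjective homomorphism, where the $J_i$ are Jacobians as in the statement. The dual homomorphism has finite kernel, and maps $Q$ to a point $(Q_1,\dots,Q_k)$ with $Q_i\in\J_i^0(\Z)$. Hence some $Q_i$ has infinite order. The corresponding curve has an equation \eqref{eq:curve} with $f$ monic of odd degree, for which $\Omega$ contains all sufficiently negative integers. We embed this curve in $J_i$ by means of its point at infinity. By functoriality of the class group pairing, $\langle\psi(P_n),Q\rangle^{\cl}=\langle P_n,Q_i\rangle^{\cl}$ in $\Cl(K_n)$. The order of this class is unbounded by Corollary~\ref{cor1}.
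\end{proof}


\end{document}
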